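# Optimal regularity for a coupled bulk-surface free boundary problem arising from receptor-ligand dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fast reaction limit of a model in which a ligand diffuses in a bulk domain and binds to a receptor that diffuses on the boundary. We determine the optimal Hölder exponent of weak solutions, in every dimension and for every ratio of the diffusivities. For the ligand it is $\min\{\alpha,1/2\}$, and the receptor has one more derivative. The anomalous exponent $\alpha$ is the common principal eigenvalue of the Ornstein–Uhlenbeck operator in a quadric domain and in the complement of its focal set. It tends to zero with the surface diffusivity, and when less than one it is attained by a self-similar singularity. When $\alpha>1/2$ we also prove that the free boundary is regular near nondegenerate points.

## 1. Introduction

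We begin with the free boundary problem studied in this paper. Let $\Gamma\subset\mathbb R^{n+1}$, $n\ge1$, be a smooth compact hypersurface without boundary. Let $\Omega$ be a domain lying outside $\Gamma$ and having $\Gamma$ as a boundary component, and let $\nu$ be the unit normal pointing out of $\Omega$. Given $\delta>0$, we consider functions $u$ on $\Omega\times(0,T)$ and $w$ on $\Gamma\times(0,T)$ with

$$
\begin{aligned}
\partial_tu-\Delta u&=0&&\text{in }\Omega\times(0,T),\\
\partial_tw-\delta\Delta_\Gamma w&=\nabla u\cdot\nu&&\text{on }\Gamma\times(0,T),\\
u\ge0,\quad w\ge0,\quad uw&=0&&\text{on }\Gamma\times(0,T).
\end{aligned}\tag{1.1}
$$

Here $u$ is the concentration of a ligand, $w$ is the density of free receptors on a cell membrane, and $\delta$ is the ratio of the surface diffusivity to the bulk diffusivity.

Elliott, Ranner and Venkataraman [2017] derived (1.1) as the limit of instantaneous binding and proved that weak solutions exist. Alphonse et al. [2024] extended the derivation to evolving domains, and Hoang et al. [2026] treat fast reversible bulk-surface reactions. As far as we know, even the continuity of $u$ has remained open.

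Much more is known without surface diffusion. Integration in time then gives a thin obstacle (Signorini) problem [Elliott et al., 2017, §9]. The optimal regularity and the free boundary of that problem were studied by Athanasopoulos and Caffarelli [2004] and Athanasopoulos et al. [2008] in the elliptic case, and by Danielli et al. [2017] in the parabolic case. Athanasopoulos and Caffarelli [2010] proved continuity for the boundary Stefan problem, and Carducci et al. [2026] analysed its singular set. For $\delta>0$ the integration in time destroys the constraint $uw=0$, so this reduction is not available.

Problem (1.1) is also a segregation problem. In the classical theory both species obey the same operator [Conti et al., 2005, Terracini et al., 2016], whereas here they obey operators of orders one and two on $\Gamma$. A stationary problem with operators of different orders was reduced to a thin obstacle problem by Caffarelli et al. [2017]. Exponents that depend on a ratio of diffusivities go back to Barenblatt and Sivashinskii [1969]; see also Armstrong and Trokhimtchouk [2010]. Caffarelli and Stefanelli [2008] used solutions of this kind to disprove $C^{2,1}$ regularity for fully nonlinear parabolic equations.

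The main results are Theorems 4.1, 5.2, 8.1 and 8.3.

- In Theorem 4.1 we define an exponent $\alpha(\delta)\in(0,1]$ by an explicit eigenvalue problem. It exceeds $1/2$ exactly on an interval $(\delta_-,\delta_+)$ containing $1$, and it tends to zero as $\delta\to0$.
- In Theorem 5.2 we construct, whenever $\alpha(\delta)<1$, a self-similar solution for which $u$ has degree $\alpha(\delta)$.
- In Theorem 8.1 we prove that every weak solution satisfies $u\in C^{\theta,\theta/2}$ and $w\in C^{1+\theta,(1+\theta)/2}$ with $\theta=\min\{\alpha(\delta),1/2\}$, and that no larger exponent is possible. At the at most two values of $\delta$ with $\alpha(\delta)=1/2$ we obtain every $\theta<1/2$.
- In Theorem 8.3 we prove that for $\delta_-<\delta<\delta_+$ the free boundary is, at every time, a $C^{1,\varepsilon}$ manifold near each nondegenerate point.

The proof rests on a monotonicity formula for a weighted $L^1$ norm of $(\partial_tu,\partial_tw)$. The weight comes from a forward self-similar solution. The formula is sharp because the forward and backward self-similar problems have the same solvability condition, which we show by separating variables in confocal coordinates. The resulting bound on the time derivatives reduces (1.1), at each fixed time, to an elliptic thin obstacle problem. For such a reduction with a bounded time derivative, see Banerjee et al. [2019].

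## 2. Biological motivation

The model of Elliott et al. [2017] reads

$$
\delta_\Omega\partial_tu=\Delta u\ \text{ in }\Omega,\qquad \partial_tw-\delta_\Gamma\Delta_\Gamma w=\nabla u\cdot\nu=-uw/\delta_k\ \text{ on }\Gamma .
$$

Letting $\delta_k\to0$ and dividing both $t$ and $w$ by $\delta_\Omega$ gives (1.1) with $\delta=\delta_\Omega\delta_\Gamma$. The measured diffusivities quoted in that paper give $\delta=10^{-4}$.

To see the role of $\delta$, take $\Gamma$ flat. Formally $\nabla u\cdot\nu=(\partial_t-\Delta_\Gamma)^{1/2}u$, so (1.1) is the obstacle problem

$$
\min\big\{w,\ (\partial_t-\Delta_\Gamma)^{-1/2}(\partial_t-\delta\Delta_\Gamma)w\big\}=0 .
$$

For $\delta=1$ this is the parabolic Signorini problem, and one expects $u\in C^{1/2,1/4}$. For small $\delta$ we shall find that solutions can be much rougher at the moment when a patch of receptors is exhausted.

## 3. Preliminaries

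Our results are local. Let $\mathcal O\subset\mathbb R^{n+1}$ be a bounded open set with $\mathcal O\cap\partial\Omega\subset\Gamma$.

**3.1. Definition** (Local solution). A pair of nonnegative functions $u\in L^2((\Omega\cap\mathcal O)\times(0,T))$, $w\in L^2((\Gamma\cap\mathcal O)\times(0,T))$ is a *local solution* of (1.1) if $\nabla u$ and $\nabla_\Gamma w$ are square integrable on compact subsets of $\mathcal O\times(0,T)$, if $uw=0$ a.e. on $\Gamma$, and if

$$
\int_0^T\!\!\int_\Omega(-u\,\partial_t\eta+\nabla u\cdot\nabla\eta)=\int_0^T\!\!\int_\Gamma(-w\,\partial_t\eta+\delta\nabla_\Gamma w\cdot\nabla_\Gamma\eta)\tag{3.1}
$$

for all $\eta\in C_c^\infty(\mathcal O\times(0,T))$. We write $\|(u,w)\|$ for the sum of the two $L^2$ norms.

After the rescaling of §2, every weak solution in the sense of Elliott et al. [2017, Definition 5.2] is a local solution.

Near $x_0\in\Gamma$ we use coordinates $X=(x,y)$, where $x$ denotes normal coordinates on $\Gamma$ centred at $x_0$ and $y$ is the distance to $\Gamma$. The metric has the form $dy^2+\mathsf g_y$, we have $\nabla u\cdot\nu=-\partial_yu$, and

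$$
\Delta=\Delta_x+\partial_y^2+O(|X|)D^2+O(1)D,\qquad \Delta_\Gamma=\Delta_x+O(|x|)D^2+O(1)D.\tag{3.2}
$$

We set $B_r=\{|x|<r,\ 0<y<r\}$ and $B_r'=\{|x|<r,\ y=0\}$. Their products with $(t_0-r^2,t_0)$ are $Q_r$ and $Q_r'$. We fix a thin collar $\Omega_0=\{0<y<y_0\}$, and extend functions on $\Gamma$ constantly in $y$ unless stated otherwise.

For $M=\Omega_0$ or $\Gamma$, let $\mathbb H(M)=L^2(\mathbb R;H^1(M))\cap H^{1/2}(\mathbb R;L^2(M))$. Smooth functions are dense in $\mathbb H$, its bounded elements form an algebra, and composition with a Lipschitz function vanishing at $0$ is a bounded map. The forms

$$
\mathcal B_\Omega(f,\eta)=\langle\partial_tf,\eta\rangle+\iint\nabla f\cdot\nabla\eta,\qquad
\mathcal B_\Gamma(f,\eta)=\langle\partial_tf,\eta\rangle+\delta\iint\nabla_\Gamma f\cdot\nabla_\Gamma\eta
$$

are continuous on $\mathbb H\times\mathbb H$. Let $S$ be convex with $S'$ and $S''$ bounded, let $f\in\mathbb H_{\rm loc}$, and let $\zeta\in\mathbb H$ be bounded, nonnegative and compactly supported. Then either form satisfies

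$$
\mathcal B(S(f),\zeta)\le\mathcal B(f,\zeta S'(f)),\tag{3.3}
$$

and the reverse inequality holds for concave $S$. Indeed, (3.3) is the chain rule if $f$ is mollified in time. The mollifications converge strongly in $\mathbb H_{\rm loc}$ and their compositions converge weakly.

Besides standard linear parabolic estimates [Lieberman, 1996], we use the following result.

**3.2. Proposition** (Thin obstacle problem [Rüland and Shi, 2017, Theorems 1 and 2]). *Let $\mathbb B$ be the unit ball of $\mathbb R^{n+1}$ and let $\alpha'\in(0,1)\setminus\{1/2\}$. Let $A\in C^{\alpha'}(\mathbb B)$ be a symmetric uniformly elliptic matrix with $A(0)=I$ and $A^{i,n+1}=0$ for $i\le n$, and let $\mathbf g\in C^{\alpha'}(\mathbb B)$ be a vector field with $\mathbf g^{n+1}=0$. Suppose that $\Psi\in H^1(\mathbb B)$ is even in $y$, is nonnegative on $\{y=0\}$, and satisfies*

$$
\int_{\mathbb B}(A\nabla\Psi+\mathbf g)\cdot\nabla\eta\ge0\quad\text{for all }\eta\in H^1_0(\mathbb B)\text{ with }\Psi+\eta\ge0\text{ on }\{y=0\}.\tag{3.4}
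$$

1. *Then $\Psi\in C^{1,\min\{\alpha',1/2\}}(\frac12\mathbb B\cap\{y\ge0\})$, with norm bounded in terms of $n$, $\alpha'$, $A$, $\|\mathbf g\|_{C^{\alpha'}}$ and $\|\Psi\|_{L^2}$.*
2. *Suppose that $\alpha'>1/2$, that $0\in\partial\{\Psi(\cdot,0)>0\}$, and that the root mean square $\Psi_r$ of $\Psi$ over $r\mathbb B$ satisfies $\liminf_{r\to0}\log\Psi_r/\log r<1+\alpha'$. Then near $0$ the set $\partial\{\Psi(\cdot,0)>0\}$ is an $(n-1)$-dimensional $C^{1,\varepsilon}$ manifold for some $\varepsilon>0$.*

## 4. The critical exponent

In §§4–5 the boundary is flat and $X=(x,y)\in\mathbb R^n\times\mathbb R$. Put $\gamma=e^{-|X|^2/4}$ and $L=\Delta-\frac12X\cdot\nabla$. For an open set $D\subset\mathbb R^{n+1}$ define

$$
\lambda(D)=2\inf_{0\ne F\in C_c^\infty(D)}\frac{\int|\nabla F|^2\gamma}{\int F^2\gamma}.
$$

The embedding $H^1(\gamma)\subset L^2(\gamma)$ is compact. Hence a connected $D$ has a positive ground state $F$, unique up to a factor, and $LF+\frac12\lambda(D)F=0$ in $D$. Equivalently, $(-t)^{\lambda(D)/2}F(X/\sqrt{-t})$ is caloric. We have $\lambda(\mathbb R^{n+1})=0$ and $\lambda(\{y>0\})=1$.

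For $R>0$ define

$$
\begin{aligned}
E_R&=\{y=0,\ |x|\le R\},& D_R&=\Big\{\delta|x|^2+\tfrac{\delta}{1-\delta}y^2<R^2\Big\}&&\text{if }\delta<1,\\
E_R&=\{y=0,\ |x|\ge R\},& D_R&=\Big\{\delta|x|^2+\tfrac{\delta}{1-\delta}y^2>R^2\Big\}&&\text{if }\delta>1 .
\end{aligned}
$$

In the first case $D_R$ is an oblate ellipsoid and $E_R$ is its focal disc. In the second, $D_R$ is the exterior of a hyperboloid. We write $E_R^c=\mathbb R^{n+1}\setminus E_R$. We also need the strictly decreasing function

$$
H(c)=1+\frac12\int_0^1s^{-3/2}\big(1-(1-cs)^{-n/2}\big)\,ds={}_2F_1\big(-\tfrac12,\tfrac n2;\tfrac12;c\big),\qquad0\le c<1.\tag{4.1}
$$

If $n=1$, then $H=\sqrt{1-c}$ and we put $\delta^*=\infty$. If $n\ge2$, then $H\to-\infty$ as $c\to1$, and we define $\delta^*>1$ by $H(1-1/\delta^*)=0$. For $n=2$ we have $H=1-\sqrt c\operatorname{artanh}\sqrt c$ and $\delta^*\approx3.28$.

**4.1. Theorem** (The exponent $\alpha$). *For $\delta\in(0,1)\cup(\delta^*,\infty)$ there is exactly one $R>0$ such that*

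$$
\lambda(E_R^c)=\lambda(D_R).\tag{4.2}
$$

*Denote the common value by $\alpha(\delta)$, and set $\alpha(\delta)=1$ for $1\le\delta\le\delta^*$. Then $\alpha$ is continuous. It increases strictly from $0$ to $1$ on $(0,1)$, and decreases strictly from $1$ to $0$ on $(\delta^*,\infty)$. In particular $\{\alpha>1/2\}=(\delta_-,\delta_+)$, where $0<\delta_-<1<\delta_+$ and $\delta_+=\infty$ only if $n=1$.*

*Proof.* The substitution $F=e^{|X|^2/8}f$ turns the quotient into that of a harmonic oscillator. Our sets are linear images of fixed sets, so both eigenvalues are continuous in $(R,\delta)$. They are strictly monotone in $R$. Their limits follow from the compact embedding and the fact that points have zero capacity.

If $\delta<1$, then as $R$ runs from $0$ to $\infty$, $\lambda(E_R^c)$ increases from $0$ to $1$ and $\lambda(D_R)$ decreases from $\infty$ to $0$.

If $\delta>\delta^*$, then $\lambda(E_R^c)$ decreases from $1$ to $0$ and $\lambda(D_R)$ increases from $\lambda(C_\delta)$ to $\infty$, where $C_\delta=\{y^2<(1-1/\delta)|X|^2\}$. By the hypergeometric equation, $|X|H(y^2/|X|^2)$ is harmonic for $x\neq0$. It has degree one, is positive in $C_{\delta^*}$ and vanishes on its boundary. Hence $\lambda(C_\delta)<\lambda(C_{\delta^*})=1$.

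This gives a unique solution of (4.2), depending continuously on $\delta$. It also shows that

$$
\alpha(\delta)\text{ lies between }\lambda(E_R^c)\text{ and }\lambda(D_R)\text{ for every }R>0.\tag{4.3}
$$

As $\delta$ increases, $D_R$ shrinks if $\delta<1$ and grows if $\delta>1$. This gives the monotonicity of $\alpha$.

For fixed $R$, we have $\lambda(D_R)\to0$ as $\delta\to0$ and $\lambda(D_R)\to\infty$ as $\delta\uparrow1$. If $n\ge2$, then $\lambda(D_R)\to0$ as $\delta\to\infty$, because the axis $\{x=0\}$ has zero capacity. With (4.3) these facts give three of the limits. The last follows from $\alpha(\delta)\ge\lambda(C_\delta)\to1$ as $\delta\downarrow\delta^*$. ∎

**4.2. Remark** (The biological regime). Let $n=2$, $\delta=10^{-4}$ and $R=0.07$. The test function $(1-R/|X|)_+$ gives $\lambda(E_R^c)<0.05$. The set $D_R$ contains the ball of radius $6.9$, in which the radial solution ${}_1F_1(-0.025;\frac32;|X|^2/4)$ changes sign, so $\lambda(D_R)<0.05$. By (4.3), $\alpha(10^{-4})<0.05$.

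For the rest of this section $\alpha=\alpha(\delta)<1$, $R$ is given by (4.2), and $Z=R^2/4$. Let $(J,J')$ be $((0,1),(1,\infty))$ if $\delta<1$, and $((1,\infty),(0,1))$ if $\delta>1$. We introduce confocal coordinates $(\sigma,\tau)\in J\times J'$ by

$$
p:=|x|^2/4=Z\sigma\tau,\qquad q:=y^2/4=Z(1-\sigma)(\tau-1).
$$

Then $E_R=\{\tau=1\}$, and $D_R$ is the region where $\tau$ lies between $1$ and $1/\delta$. Define

$$
\omega(\sigma)=\sigma^{n/2-1}|\sigma-1|^{-1/2}e^{-Z\sigma},\qquad
\mathcal AF=\frac1\omega\big(\sigma(\sigma-1)\omega F'\big)'+\frac{\alpha Z}2\sigma F .
$$

On functions of $(p,q)$ we have $L=p\partial_p^2+(\frac n2-p)\partial_p+q\partial_q^2+(\frac12-q)\partial_q$. The chain rule gives

$$
(\mathcal A_\tau-\mathcal A_\sigma)K=Z(\tau-\sigma)\big(L+\tfrac\alpha2\big)K\qquad\text{for }K=K(p,q).\tag{4.4}
$$

This identity is algebraic, so it holds for all $\sigma,\tau>0$.

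**4.3. Lemma** (Separation of variables). *There is a solution $g$ of an equation $\mathcal Ag=\ell g$, $\ell\in\mathbb R$, that is analytic on $(0,\infty)$, is positive on $J\cup\{1\}$, and has the following properties.*

1. *We have $g(1/\delta)=0$. If $\delta<1$, then $g$ is analytic at $0$. If $\delta>1$, then $g^{(j)}=O(\sigma^{\alpha/2-j})$ at infinity.*
2. *The ground state $U$ of $E_R^c$ is continuous and satisfies $U\le C(1+|X|)^\alpha$. On $E_R$ we have $\partial_yU(x,0+)=m(|x|^2/R^2)$, where $m=|\sigma-1|^{-1/2}g$.*
3. *We have $(\sigma-1)m'<0$ in $J$.*

*Proof.* Let $U^D$ be the ground state of $D_R$. Both $U$ and $U^D$ are locally bounded and, by uniqueness, depend only on $|x|$ and $|y|$. For such functions $\gamma\,dX$ is a multiple of $|\tau-\sigma|\omega(\sigma)\omega(\tau)\,d\sigma\,d\tau$, and $|\tau-\sigma|=|\sigma-1|+|\tau-1|$. Up to a positive factor, $\int(|\nabla F|^2-\frac\alpha2F^2)\gamma$ therefore equals

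$$
\int_{J'}\mathfrak q_J(F(\cdot,\tau))\,\omega(\tau)\,d\tau+\int_J\mathfrak q_{J'}(F(\sigma,\cdot))\,\omega(\sigma)\,d\sigma,\qquad
\mathfrak q_I(f)=\int_I|\sigma-1|\Big(\sigma f'^2-\frac{\alpha Z}2f^2\Big)\omega .
$$

Let $e$ be the infimum of $\mathfrak q_J$ over the unit sphere of $L^2(\omega)$. Let $e'$ be the corresponding infimum of $\mathfrak q_{J'}$ over functions vanishing at $1$. Testing with products shows that $e+e'\ge0$, so both are finite. Testing with $U$ gives $0\ge(e+e')\|U\|^2_{L^2(\omega\otimes\omega)}$. Thus equality holds, and almost every slice $U(\cdot,\tau)$ minimises the quotient for $\mathfrak q_J$. Minimisers have one sign and so are unique up to a factor. Hence $U=g(\sigma)f(\tau)$ with $g,f>0$.

Since $\lambda(D_R)=\alpha$, the same argument applies to $U^D$, with $J'$ replaced by the interval between $1$ and $1/\delta$ and a zero condition at $1/\delta$. The form $\mathfrak q_J$ is unchanged, so $U^D=g(\sigma)g_1(\tau)$ with the same $g$. By (4.4), the functions $g$, $f$ and $g_1$ solve one equation $\mathcal AF=\ell F$.

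The point $1$ is a regular singular point of this equation, with exponents $0$ and $1/2$. As $U^D$ is smooth and even in $y$, both $g$ and $g_1$ are multiples of the solution that is analytic at $1$. Therefore $g(1)\ne0$, and the continuation of $g$ vanishes at $1/\delta$. As $f(1)=0$, the function $f$ is $|\tau-1|^{1/2}$ times an analytic function that is nonzero at $1$.

At $0$, the smoothness of $U$ on the axis selects the analytic solution. At infinity, solutions behave like $\sigma^{\alpha/2}$ or like $e^{Z\sigma}\sigma^{-(n+1+\alpha)/2}$, with differentiable asymptotic expansions, and $U\in L^2(\gamma)$ selects the former. Since $y=R|\sigma-1|^{1/2}|\tau-1|^{1/2}$, statements 1 and 2 follow after normalising $g$.

For statement 3, put $P=\sigma(\sigma-1)|\sigma-1|\,\omega\,m'$. The equation for $g$ becomes

$$
P'=\Big(\ell-\frac n4+\frac{(1-\alpha)Z}2\sigma\Big)|\sigma-1|\,\omega\,m .
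$$

So $P'$ changes sign at most once, and only from negative to positive. Moreover $P$ tends to $-\frac12g(1)e^{-Z}<0$ at $1$, and to $0$ at the other end of $J$. Hence $P<0$ in $J$. ∎

Let $\mathcal K_\kappa=z\partial_z^2+(\frac n2-z)\partial_z+\frac\kappa2$ be Kummer's operator. We denote by $\psi_\kappa$ the solution of $\mathcal K_\kappa\psi_\kappa=0$ that is analytic with value $1$ at $0$ if $\delta<1$, and is asymptotic to $z^{\kappa/2}$ at infinity if $\delta>1$. The next proof uses the device behind Whittaker's integral equations for Mathieu and Lamé functions [Whittaker and Watson, 1927].

**4.4. Lemma** (Two solvability conditions). *We have*

$$
\int_Jm(\sigma)\,\psi_{1+\alpha}(Z\sigma/\delta)\,\sigma^{n/2-1}e^{-Z\sigma/\delta}\,d\sigma=0,\qquad
\int_Jm(\sigma)\,\psi_\alpha(Z\sigma/\delta)\,\sigma^{n/2-1}e^{-Z\sigma}\,d\sigma=0.\tag{4.5}
$$

*Proof.* Both $K=e^q\psi_{1+\alpha}(p)$ and $K=\psi_\alpha(p)$ solve $(L+\frac\alpha2)K=0$. For either choice put

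$$
I(\tau)=\int_JK\,g\,\omega\,d\sigma,\qquad\tau>0.
$$

Since $q-Z\sigma=Z(\tau-1)-Z\sigma\tau$, the integrand decays exponentially when $J$ is unbounded. Thus $I$ is smooth on $(0,\infty)$. By (4.4) and two integrations by parts, $\mathcal AI=\ell I$. There are no boundary terms, because $\sigma(\sigma-1)\omega$ vanishes at the finite endpoints.

Being smooth at $1$, the function $I$ is a multiple of $g$. Hence $I(1/\delta)=0$, which is (4.5). ∎

## 5. Self-similar solutions

Assume first that $\alpha<1$, and put $z_*=Z/\delta$.

**5.1. Lemma** (Surface profiles). *Let $(\kappa,F)$ be either $(1+\alpha,\ m(z/z_*))$ or $(\alpha,\ e^{(1-\delta)z}m(z/z_*))$. Then $\mathcal K_\kappa W=F$ has a positive solution on $z_*J$ with $W(z_*)=W'(z_*)=0$. If $\delta<1$, it is smooth at $0$. If $\delta>1$, then $W=O(z^{\kappa/2})$, and $W'$ and $W''$ grow at most polynomially. Its extension by zero belongs to $C^{1,1/2}_{\rm loc}$.*

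*Proof.* There is a particular solution $W_0$ with the stated behaviour at the end of $z_*J$ other than $z_*$. At $0$ it is a power series. At infinity it is given by variation of constants, since $F=O(z^{\kappa/2-1})$. We have

$$
\big(z^{n/2}e^{-z}(W_0'\psi_\kappa-W_0\psi_\kappa')\big)'=z^{n/2-1}e^{-z}F\psi_\kappa .
$$

By (4.5) the right-hand side has integral zero, so the Wronskian vanishes at $z_*$. Subtracting a multiple of $\psi_\kappa$ from $W_0$ gives $W$. Near $z_*$, $W''$ is asymptotic to a positive multiple of $|z-z_*|^{-1/2}$. This gives the regularity of $W$, and its positivity near $z_*$.

The derivative $Y=W'$ satisfies

$$
zY''+\big(\tfrac n2+1-z\big)Y'-\big(1-\tfrac\kappa2\big)Y=F',\qquad Y(z_*)=0 .
$$

Here $\kappa<2$, and $(z-z_*)F'<0$ by Lemma 4.3. If $\delta<1$, then $Y$ has no positive maximum in $[0,z_*)$. If $\delta>1$, add to $Y$ a small multiple of the positive, exponentially growing homogeneous solution ${}_1F_1(1-\frac\kappa2;\frac n2+1;z)$. The sum has no negative minimum. In both cases $(z-z_*)W'\ge0$, so $W>0$. ∎

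We write $W$ and $\widetilde W$ for the two profiles of Lemma 5.1, in the order listed, extended by zero.

**5.2. Theorem** (Singular solutions). *If $\alpha=\alpha(\delta)<1$, then*

$$
u=(-t)^{\alpha/2}\,U\Big(\frac X{\sqrt{-t}}\Big),\qquad w=(-t)^{(1+\alpha)/2}\,W\Big(\frac{|x|^2}{-4\delta t}\Big)
$$

*solve (1.1) in $\{y>0\}\times(-\infty,0)$ and are bounded on bounded sets. For $\theta>\alpha$, the $C^\theta(B_1)$ seminorm of $u(\cdot,t)$ and the $C^\theta(B_1')$ seminorm of $\nabla w(\cdot,t)$ are unbounded as $t\uparrow0$.*

*Proof.* The function $u$ is caloric and vanishes on $\sqrt{-t}\,E_R$, which is the support of $w(\cdot,t)$. On that set

$$
\partial_tw-\delta\Delta_xw=-(-t)^{(\alpha-1)/2}\mathcal K_{1+\alpha}W=-(-t)^{(\alpha-1)/2}m=-\partial_yu ,
$$

and both sides vanish on the rest of $\{y=0\}$. The edge of $E_R$ contributes nothing to (3.1), since it has zero capacity in $\mathbb R^{n+1}$, $m$ is locally integrable and $W\in C^1$. Boundedness follows from the growth of $U$ and $W$. By scaling, both seminorms are at least $c(-t)^{(\alpha-\theta)/2}$. ∎

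For $\delta<1$ this solution describes a round patch of receptors that disappears at $t=0$. For $\delta>\delta^*$ it describes the closing of a hole in the receptor layer.

The second condition in (4.5) produces the weight for the monotonicity formula. From now on $\delta>0$ is arbitrary and

$$
\beta=n-1+\alpha(\delta).
$$

**5.3. Proposition** (The weight). *There is a positive function $\phi(X,s)$ on $\{y\ge0\}\times(0,\infty)$, of class $C^2$ in $X$ and $C^1$ in $s$, with $\phi(rX,r^2s)=r^{-\beta}\phi(X,s)$, such that*

$$
\partial_s\phi=\Delta\phi\ \text{ in }\{y>0\},\qquad \partial_y\phi\le0\ \text{ and }\ \partial_s\phi-\delta\Delta_x\phi\ge0\ \text{ on }\{y=0\},\tag{5.1}
$$

$$
|D^j\phi(X,s)|\le C(|X|+\sqrt s)^{-\beta-j},\qquad j=0,1,2.\tag{5.2}
$$

*Proof.* Let $G_k$ be the heat kernel of $\mathbb R^k$.

*The case $\alpha<1$.* With $z=|x|^2/(4\delta s)$, set

$$
\tilde u=s^{-(n+1+\alpha)/2}(\gamma U)(X/\sqrt s),\qquad \tilde w=s^{-(n+\alpha)/2}e^{-z}\widetilde W(z).
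$$

The function $\tilde u$ is an Appell transform, so it is caloric in $\{y>0\}$. On $\sqrt s\,E_R$,

$$
\partial_s\tilde w-\delta\Delta_x\tilde w=-s^{-(n+2+\alpha)/2}e^{-z}\mathcal K_\alpha\widetilde W=-s^{-(n+2+\alpha)/2}e^{-\delta z}m=-\partial_y\tilde u .
$$

As in Theorem 5.2, the identity between the outer terms holds weakly on all of $\{y=0\}$. Define

$$
\phi(X,s)=2\int_0^s\!\!\int_{\mathbb R^n}G_{n+1}(X-(x',0),s-s')\,\tilde w(x',s')\,dx'\,ds'.
$$

Since $0\le\tilde w\le Cs^{-\alpha/2}G_n(x,Cs)$, the integral converges and $0<\phi\le Cs^{-\beta/2}e^{-c|X|^2/s}$. The function $\phi$ is caloric, has degree $-\beta$, and satisfies $\partial_y\phi=-\tilde w\le0$ on $\{y=0\}$. As $\widetilde W\in C^{1,1/2}_{\rm loc}$, Schauder estimates for the Neumann problem give Gaussian bounds for $D\phi$ and $D^2\phi$ up to the boundary. This proves (5.2).

The function $\partial_s\phi-\delta\Delta_x\phi-\tilde u$ is caloric and has zero Neumann data in the weak sense. Its even reflection is therefore a caloric function of degree $-(n+1+\alpha)$ with Gaussian decay. Let $N$ be its value at $s=1$. Then

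$$
\Delta N+\tfrac12X\cdot\nabla N+\tfrac{n+1+\alpha}2N=0 .
$$

After a Fourier transform, this says that the smooth function $e^{|\xi|^2}\hat N(\xi)$ is homogeneous of degree $\alpha\in(0,1)$. Hence $N=0$, and $\partial_s\phi-\delta\Delta_x\phi=\tilde u\ge0$.

*The case $1\le\delta\le\delta^*$.* Let $\phi$ be the caloric extension of $G_n(x,\delta s)$:

$$
\phi(x,y,s)=\int_0^s\frac{y\,e^{-y^2/4r}}{\sqrt{4\pi r^3}}\,G_n\big(x,r+\delta(s-r)\big)\,dr .
$$

It is positive, has degree $-n$, and satisfies $\partial_s\phi=\delta\Delta_x\phi$ on $\{y=0\}$. It has Gaussian decay, so Schauder estimates give (5.2). With $c=1-1/\delta$,

$$
-\partial_y\phi(x,0,1)=\frac{G_n(x,\delta)}{\sqrt\pi}\bigg[1+\frac12\int_0^1r^{-3/2}\Big(1-\frac{G_n(x,\delta(1-cr))}{G_n(x,\delta)}\Big)dr\bigg].
$$

The quotient is at most $(1-cr)^{-n/2}$. By (4.1) the bracket is at least $H(c)\ge0$. ∎

## 6. A Kato inequality for the limit problem

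We return to a curved surface. For $\delta_k>0$, Elliott et al. [2017, Theorem 4.2] compare solutions in $L^1$. In the limit the reaction term is only a measure, and we argue in the spirit of Brezis and Ponce [2004].

**6.1. Lemma** (The reaction measure). *Let $(u,w)$ be a local solution. Then $u$ and $w$ belong locally to $\mathbb H$. There is a nonnegative Radon measure $\mu$ on $(\Gamma\cap\mathcal O)\times(0,T)$ such that*

$$
\mathcal B_\Omega(u,\eta)=\mathcal B_\Gamma(w,\eta)=-\int\eta\,d\mu
$$

*for smooth, compactly supported $\eta$. Moreover, $u$ and $w$ are bounded by $C\|(u,w)\|$ on $K\times[t_1,T)$ for every compact $K\subset\mathcal O$ and $t_1>0$.*

*Proof.* Let $\chi$ be a cut-off function. Then $\chi u\in L^2(H^1)$ and $\partial_t(\chi u)\in L^2(H^{-1})$. Since $[H^1,H^{-1}]_{1/2}=L^2$ [Lions and Magenes, 1972, Chapter 1], we have $\chi u\in\mathbb H(\Omega_0)$.

The functional $\mu(\eta):=-\mathcal B_\Omega(u,\eta)$ is thus continuous in $\mathbb H(\Omega_0)$, and by density it depends only on the trace of $\eta$. Elements of $\mathbb H(\Gamma)$ extend to elements of $\mathbb H(\Omega_0)$, so (3.1) gives $(\partial_t-\delta\Delta_\Gamma+1)(\chi w)\in\mathbb H(\Gamma)'$. A Fourier transform in time and an eigenfunction expansion give $\chi w\in\mathbb H(\Gamma)$.

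Let $\zeta\ge0$ be a smooth test function. Put $S_\epsilon(r)=\epsilon(1-e^{-r/\epsilon})$ for $r\ge0$, and $\rho=1-e^{-w/\epsilon}$. As $uw=0$, we have $\rho\,S_{\epsilon'}'(u)=\rho$ on $\Gamma$ for every $\epsilon'>0$. The concave version of (3.3) gives

$$
-\mu(\zeta\rho)=\mathcal B_\Omega(u,\zeta\rho\,S'_{\epsilon'}(u))\le\mathcal B_\Omega(S_{\epsilon'}(u),\zeta\rho),
$$

$$
-\mu(\zeta(1-\rho))=\mathcal B_\Gamma(w,\zeta S_\epsilon'(w))\le\mathcal B_\Gamma(S_\epsilon(w),\zeta).
$$

Both $S_{\epsilon'}(u)$ and $S_\epsilon(w)$ tend to zero weakly in $\mathbb H_{\rm loc}$. Letting $\epsilon'\to0$ and then $\epsilon\to0$ gives $\mu(\zeta)\ge0$.

Thus $u$ is a nonnegative subsolution of the Neumann problem for the heat equation, and $w$ is a nonnegative subsolution on $\Gamma$. The bounds follow from the local maximum principle. ∎

**6.2. Lemma** (Kato inequality). *Let $(u_1,w_1)$ and $(u_2,w_2)$ be local solutions, and put $a=u_1-u_2$ and $b=w_2-w_1$. Let $\eta\ge0$ be compactly supported in $(\mathcal O\cap\{y<y_0\})\times(0,T)$, with $\partial_t\eta$ and $D^2\eta$ bounded. Then for a.e. $t$,*

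$$
\int_\Omega|a|\eta\,(t)+\int_\Gamma|b|\eta\,(t)\le\int_0^t\Big(\int_\Omega|a|(\partial_t\eta+\Delta\eta)+\int_\Gamma|a|\,\partial_y\eta+\int_\Gamma|b|(\partial_t\eta+\delta\Delta_\Gamma\eta)\Big).\tag{6.1}
$$

*Without the absolute values, equality holds for $\eta$ of any sign.*

*Proof.* The last statement is (3.1). For the first, let $\mu_1,\mu_2$ be the reaction measures and put $\bar\mu=\mu_1+\mu_2$. For smooth $f$ supported in a fixed compact set,

$$
\int|f|\,d\bar\mu=-\mathcal B_\Omega(u_1+u_2,|f|)\le C\|f\|_{\mathbb H}.
$$

Restriction to $\Gamma$ therefore extends to a continuous linear map $f\mapsto f^*$ from $\mathbb H_{\rm loc}(\Omega_0)$ to $L^1_{\rm loc}(\bar\mu)$. It depends only on the trace, and $\mu_i(f)=\int f^*d\mu_i$.

This map commutes with Lipschitz functions $S$ of finitely many arguments. Indeed, if smooth $f_j$ converge to $f$, then $S(f_j)^*$ converges weakly to $S(f)^*$ and strongly to $S(f^*)$. In particular $\min\{u_i^*,w_i^*\}=0$, and so

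$$
a^*b^*=u_1^*w_2^*+u_2^*w_1^*\ge0\qquad\bar\mu\text{-a.e.}\tag{6.2}
$$

Let $\operatorname{sgn}_\pm$ be the sign function with value $\pm1$ at $0$. Apply (3.3) with $S(r)=((r\pm\sqrt\epsilon)^2+\epsilon^2)^{1/2}$ and let $\epsilon\to0$. For both choices of sign we obtain

$$
\mathcal B_\Omega(|a|,\cdot)\le-\operatorname{sgn}_\pm(a^*)(\mu_1-\mu_2),\qquad
\mathcal B_\Gamma(|b|,\cdot)\le\operatorname{sgn}_\pm(b^*)(\mu_1-\mu_2).
$$

The left-hand sides are therefore Radon measures, and the choice of sign may be made separately on Borel sets. By (6.2), the function $\operatorname{sgn}_+(a^*+b^*)$ is an admissible choice in both inequalities.

Adding them gives $\mathcal B_\Omega(|a|,\cdot)+\mathcal B_\Gamma(|b|,\cdot)\le0$. An integration by parts and a cut-off in time yield (6.1). ∎

## 7. Estimates for the time derivatives

Fix a compact set $K\subset\Gamma\cap\mathcal O$, a time $t_1>0$, and a local solution with $\|(u,w)\|=1$. Let $x_0\in K$ and $t_0\in[t_1,T)$. Choose $r_0$ small, depending only on $K$, $t_1$ and the geometry, so that $u,w\le C$ on $Q_{4r_0}$. For $0<h<r_0^2$ set

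$$
a=\frac{u(t)-u(t-h)}h,\qquad b=-\frac{w(t)-w(t-h)}h,\qquad \mathcal M(r)=\iint_{Q_r}|a|+\iint_{Q_r'}|b| .
$$

Lemma 6.2 applies to $a$ and $b$. Constants below do not depend on $h$, $x_0$, $t_0$ or the solution. Cut-off functions $\zeta$ satisfy $\partial_y\zeta=0$ on $\Gamma$ and need not vanish at $t=t_0$.

**7.1. Lemma** (An $L^1$ bound). *We have $\mathcal M(r_0)\le C$.*

*Proof.* Let $r_0\le\rho<\rho'\le2r_0$, and put $l=\rho'-\rho$ and $\rho''=\rho+l/2$. Let $0<\epsilon<l$.

We first treat $a$. Define $\vartheta(y)$ by $\vartheta(0)=3$ and $\vartheta'=-1-\min\{y/\epsilon,1\}$. Use $\eta=\zeta\vartheta$ in (6.1), where $\zeta$ cuts off between $Q_{\rho''}$ and $Q_{\rho'}$. Since $\vartheta'(0)=-1$ and $\vartheta''=-1/\epsilon$ for $y<\epsilon$, we obtain

$$
\iint_{Q'_{\rho''}}|a|+\frac1\epsilon\iint_{Q_{\rho''}\cap\{y<\epsilon\}}|a|\le Cl^{-2}\mathcal M(\rho').\tag{7.1}
$$

Interior estimates for the heat equation give $|a|\le Cy^{-2}$. Hence

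$$
\iint_{Q_\rho}|a|\le C\epsilon l^{-2}\mathcal M(\rho')+C\epsilon^{-2}.\tag{7.2}
$$

We treat $b$ by duality. Let $\psi\in C_c^\infty(Q_\rho')$ with $|\psi|\le1$, and put $\psi_\epsilon(t)=\epsilon^{-2}\int_0^{\epsilon^2}\psi(t+s)\,ds$. Let $\xi$ solve

$$
\partial_t\xi+\delta\Delta_\Gamma\xi=\psi-\psi_\epsilon\ \text{ on }\Gamma,\qquad\xi=0\ \text{ for }t\ge t_0 .
$$

The solution with right-hand side $\psi$ is bounded in $C^{7/4,7/8}$ on bounded time intervals, and $\xi$ is the difference between that solution and its time average. Thus $\|\xi\|_{C^{3/2,3/4}}\le C\epsilon^{1/4}$.

Extend $\xi$ to $\Omega_0$ as the solution of $\partial_t\xi+\Delta\xi=0$ that vanishes for $y=y_0$ and for $t\ge t_0$. The boundary gradient estimate gives $|\xi|+|\nabla\xi|\le C\epsilon^{1/4}$.

Now let $\zeta$ cut off between $Q_\rho$ and $Q_{\rho''}$, and use $\eta=\zeta\xi$ in the equality of Lemma 6.2. With (7.1) this gives

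$$
\Big|\iint b\,\zeta(\psi-\psi_\epsilon)\Big|\le C\epsilon^{1/4}l^{-2}\Big(\mathcal M(\rho'')+\iint_{Q'_{\rho''}}|a|\Big)\le C\epsilon^{1/4}l^{-4}\mathcal M(\rho').
$$

Moving the difference quotient onto $\zeta\psi_\epsilon$ gives $|\iint b\,\zeta\psi_\epsilon|\le C\epsilon^{-2}$.

Take the supremum over $\psi$, add (7.2), and choose $\epsilon=cl^{16}$ with $c$ small. The result is

$$
\mathcal M(\rho)\le\tfrac12\mathcal M(\rho')+C(\rho'-\rho)^{-32}.
$$

Since $\mathcal M(2r_0)$ is finite for each $h$, the iteration lemma [Giusti, 2003, Lemma 6.1] completes the proof. ∎

Suppose for a moment that $\Gamma$ is flat and that cut-off functions can be ignored. For $\eta=\phi(X,t_0-t)$, each term on the right of (6.1) is nonpositive by (5.1). Thus

$$
t\mapsto\int_\Omega|\partial_tu|\,\phi(X,t_0-t)+\int_\Gamma|\partial_tw|\,\phi(X,t_0-t)
$$

is nonincreasing. By scaling, it is constant on the solution of Theorem 5.2. The next theorem is the local form of this monotonicity formula.

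**7.2. Theorem** (Sharp Morrey estimate). *There are $C,r_1>0$ such that for $0<r\le r_1/2$ and a.e. $t\in(t_0-r^2,t_0)$,*

$$
\int_{B_r}|a(t)|+\int_{B_r'}|b(t)|\le Cr^{n-1+\alpha(\delta)}.\tag{7.3}
$$

*Proof.* Let $r_1\le r_0$ be chosen below, and put $N(r)=r^{-\beta-2}\mathcal M(r)$. Use $\eta=\zeta\,\phi(X,t_0+r^2-t)$ in (6.1), where $\zeta$ cuts off between $Q_{r_1/2}$ and $Q_{r_1}$. By homogeneity and positivity, $\eta\ge cr^{-\beta}$ on $Q_r$.

The terms containing derivatives of $\zeta$ are bounded by a constant $C(r_1)$, by (5.2) and Lemma 7.1. The terms coming from the flat operators are nonpositive, by (5.1). By (3.2) and (5.2), the remaining terms are bounded by the integrals of $|a|$ over $Q_{r_1}$ and of $|b|$ over $Q_{r_1}'$ against

$$
C\big(|X|+\sqrt{t_0-t}+r\big)^{-\beta-1}.
$$

Split these integrals into dyadic pieces with radii $\rho_j=2^{-j}r_1\ge r$. For a.e. $t\in(t_0-r^2,t_0)$ we obtain

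$$
r^{-\beta}\Big(\int_{B_r}|a(t)|+\int_{B_r'}|b(t)|\Big)\le C(r_1)+C\sum_{\rho_j\ge r}\rho_jN(\rho_j)\le C(r_1)+C_0r_1\sup_{[r,r_1]}N,\tag{7.4}
$$

where $C_0$ does not depend on $r_1$.

Averaging in $t$ gives the same bound for $N(r)$. Also $N\le C(r_1)$ on $[r_1/2,r_1]$. Choose $r_1$ with $C_0r_1\le1/2$. Taking the supremum over $r\ge r_*>0$ and absorbing the last term shows that $N\le2C(r_1)$ on $[r_*,r_1]$, for every $r_*$. Now (7.4) gives (7.3). ∎

## 8. Optimal regularity and the free boundary

**8.1. Theorem** (Optimal regularity). *Let $n\ge1$ and $\delta>0$. Put $\theta=\min\{\alpha(\delta),1/2\}$ if $\alpha(\delta)\ne1/2$, and take any $\theta\in(0,1/2)$ if $\alpha(\delta)=1/2$. For every compact $K\subset\mathcal O\cap\overline\Omega$ and $t_1\in(0,T)$ there is a constant $C$ such that every local solution of (1.1) satisfies*

$$
\|u\|_{C^{\theta,\theta/2}(K\times[t_1,T))}+\|w\|_{C^{1+\theta,(1+\theta)/2}((K\cap\Gamma)\times[t_1,T))}\le C\|(u,w)\|.\tag{8.1}
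$$

*When $\Omega\cap\mathcal O$ is a half-ball and $K$ contains a neighbourhood in $\overline\Omega$ of its centre, neither term can be bounded in this way for any $\theta>\min\{\alpha(\delta),1/2\}$.*

We first freeze the time.

**8.2. Lemma** (Reduction to a thin obstacle problem). *Let $0<\alpha'\le\alpha(\delta)$ with $\alpha'<1$, let $\|(u,w)\|=1$, and let $x_0\in K\cap\Gamma$. For a.e. $t\in(t_1,T)$, the following hold in a neighbourhood of $x_0$ of fixed size, with bounds independent of $t$, $x_0$ and the solution.*

1. *The function $u(t)$ is the sum of a bounded harmonic function and a function bounded in $C^{\alpha'}$.*
2. *There is a bounded solution $\Psi$ of (3.4), with $A$ Lipschitz and $\mathbf g$ bounded in $C^{\alpha'}$, such that $\Psi=\delta w(t)$ and $-\partial_y\Psi(\cdot,0+)=u(t)$ on $\Gamma$. The matrix $A$, the field $\mathbf g$ and $\Psi$ have the structure required in Proposition 3.2.*

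*Proof.* Theorem 7.2 and interior estimates for the caloric function $a$ give $|a|\le Cy^{\alpha'-2}$. So the measures $a\,dX+b\,dS$ have total variation at most $Cr^{n-1+\alpha'}$ on every small ball of radius $r$ near $x_0$, whether or not it is centred on $\Gamma$.

Average (3.1) over $(t-h,t)$ and let $h\to0$ along a sequence. At a.e. $t$ we obtain

$$
\int_\Omega\nabla u\cdot\nabla\eta-\delta\int_\Gamma\nabla_\Gamma w\cdot\nabla_\Gamma\eta=-\int\eta\,d\pi ,
$$

where the measure $\pi$ obeys the same bound.

Let $v$ solve $\int_{\Omega_0}\nabla v\cdot\nabla\eta=-\int\eta\chi\,d\pi$ with $v=0$ on $\{y=y_0\}$, where $\chi$ is a cut-off function equal to one near $x_0$. The Green function of this problem has gradient bounded by $C|X-Y|^{-n}$. Summing over dyadic annuli gives $\|v\|_{C^{\alpha'}}\le C$. Near $x_0$, the function $\hat u=u-v$ is bounded and harmonic, and

$$
\nabla\hat u\cdot\nu=-\delta\Delta_\Gamma w .\tag{8.2}
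$$

This proves statement 1.

Let $\Lambda$ be the Dirichlet-to-Neumann map of $\Omega_0$ on $\Gamma$, with zero data on $\{y=y_0\}$. It is an invertible elliptic pseudodifferential operator of order one, and $\Lambda-(-\Delta_\Gamma)^{1/2}$ has order zero [Taylor, 2011, Chapter 7, §11]. Hence $-\Lambda^{-1}\Delta_\Gamma=\Lambda+\mathcal R$, with $\mathcal R$ of order zero. We use the pseudolocality of these operators and their boundedness on Hölder–Zygmund spaces [Taylor, 2011, Chapter 13].

Let $\chi_1$ be a cut-off function with smaller support, equal to one near $x_0$. The difference between $\hat u$ and the harmonic extension of $\chi_1\hat u|_\Gamma$ is bounded, harmonic and zero on $\Gamma$ near $x_0$, so it is smooth there. By (8.2), $\Lambda(\chi_1\hat u)+\delta\Delta_\Gamma(\chi_1w)$ is smooth near $x_0$. It is also bounded in $H^{-2}(\Gamma)$. Applying $\Lambda^{-1}$ gives

$$
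\hat u=\delta(\Lambda+\mathcal R)(\chi_1w)+f\quad\text{on }\Gamma\text{ near }x_0,
$$

with $f$ bounded in every $C^k$.

As $\hat u$ is bounded and $\Lambda+\mathcal R$ is elliptic of order one, $w$ is bounded in $C^{\alpha'}$ near $x_0$. So is $\mathcal R(\chi_1w)$. Let $\Phi$ be the harmonic extension of $\delta\chi_1w$. We have shown that

$$
F:=u-\nabla\Phi\cdot\nu\quad\text{is bounded in }C^{\alpha'}\text{ near }x_0 .
$$

Let $\Phi_0$ be the harmonic function that vanishes on $\{y=y_0\}$ and whose Neumann data on $\Gamma$ are a cut-off of $F$. Schauder theory bounds $\Phi_0$ in $C^{1,\alpha'}$. Set

$$
\Psi=\Phi+\Phi_0-\Phi_0(x,0),\qquad \mathbf g=A\nabla\big(\Phi_0(x,0)\big),
$$

where $A$ is the coefficient matrix of the Dirichlet integral in the coordinates $(x,y)$. Extend $\Psi$, $A$ and $\mathbf g$ evenly in $y$. The matrix $A$ is block diagonal and Lipschitz, with $A(0)=I$.

Near $x_0$ we have $\Psi=\delta w$ and $-\partial_y\Psi=u$ on $\Gamma$, and

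$$
\int(A\nabla\Psi+\mathbf g)\cdot\nabla\eta=2\int_\Gamma u\,\eta=2\int_\Gamma u\,(\Psi+\eta),
$$

because $uw=0$. The last integral is nonnegative for admissible $\eta$, which is (3.4). ∎

*Proof of Theorem 8.1.* By homogeneity we may assume that $\|(u,w)\|=1$. Away from $\Gamma$ the estimate is standard.

Near $\Gamma$, take $\alpha'=\theta$ if $\alpha(\delta)\le1/2$, and $\alpha'\in(1/2,\alpha(\delta))$ otherwise. Lemma 8.2 and Proposition 3.2 bound $\Psi$ in $C^{1,\theta}$. Hence, for a.e. $t$, $w(t)$ is bounded in $C^{1,\theta}$ and the trace of $u(t)$ is bounded in $C^\theta$. By statement 1 of Lemma 8.2 and boundary regularity for harmonic functions, $u(t)$ is bounded in $C^\theta$ up to $\Gamma$.

For the regularity in time, let $r=|t-s|^{1/2}$ be small. Average $u$ over a ball of radius $r$ in $\Omega$ within distance $2r$ of a given point. This changes its value by at most $Cr^\theta$. By (7.3), or by $|a|\le Cy^{\alpha'-2}$ away from $\Gamma$, the averages at the times $t$ and $s$ differ by at most $C|t-s|r^{\alpha'-2}\le Cr^\theta$.

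Similarly, a radial mollification at scale $r$ changes $w$ by at most $Cr^{1+\theta}$ and $\nabla_\Gamma w$ by at most $Cr^\theta$. By (7.3), the mollified functions vary between $t$ and $s$ by at most $C|t-s|r^{\alpha'-1}$ and $C|t-s|r^{\alpha'-2}$ respectively. This proves (8.1).

If $\alpha(\delta)<1$, Theorem 5.2, translated in time, excludes every $\theta>\alpha(\delta)$. For all $\delta$, the stationary solution

$$
u=\operatorname{Re}(x_n+iy)^{1/2},\qquad w=\frac2{3\delta}\max\{-x_n,0\}^{3/2}
$$

excludes every $\theta>1/2$. ∎

**8.3. Theorem** (Regularity of the free boundary). *Let $\delta_-<\delta<\delta_+$ and let $(u,w)$ be a local solution. For every $t\in(0,T)$ and every $x_0\in\mathcal O\cap\partial\{w(\cdot,t)>0\}$, at least one of the following holds.*

1. *Near $x_0$, the set $\partial\{w(\cdot,t)>0\}$ is an $(n-1)$-dimensional $C^{1,\varepsilon}$ submanifold of $\Gamma$ for some $\varepsilon>0$.*
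2. *We have $\sup_{B_r'}w(\cdot,t)=O(r^{1+\theta})$ as $r\to0$, for every $\theta<\alpha(\delta)$.*

*In particular, the first alternative holds whenever $\limsup_{r\to0}r^{-3/2}\sup_{B_r'}w(\cdot,t)>0$.*

*Proof.* Suppose that the second alternative fails for some $\theta<\alpha(\delta)$. Choose $\alpha'$ with $\max\{\theta,1/2\}<\alpha'<\alpha(\delta)$.

Approximate $t$ by times at which Lemma 8.2 applies. The corresponding functions $\Psi$ are bounded in $C^{1,1/2}$ on each side of $\Gamma$, and the fields $\mathbf g$ are bounded in $C^{\alpha'}$. Passing to a limit and using the continuity of $w$, we obtain a solution of (3.4) with $\Psi=\delta w(\cdot,t)$ on $\Gamma$.

Inequality (3.4) is unchanged if $\mathbf g$ is replaced by $\mathbf g-\mathbf g(0)$. For $k\ge0$ and a cut-off function $\zeta$, both $-\zeta^2(\Psi-k)_+$ and $\zeta^2(-\Psi-k)_+$ are admissible test functions. De Giorgi's estimate therefore gives

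$$
\sup_{r\mathbb B}|\Psi|\le C\Psi_{2r}+Cr^{1+\alpha'}.
$$

It follows that $\Psi_r\ge r^{1+\theta}$ along a sequence $r\to0$. Statement 2 of Proposition 3.2 now gives the first alternative. ∎

## 9. Conclusion

We have determined the optimal Hölder exponent for the fast reaction limit with surface diffusion. Weak solutions are always Hölder continuous, and the receptor density has a Hölder continuous gradient. When the diffusivities are comparable, the exponent is that of the Signorini problem. When receptors are much slower than ligands, as they are on a cell membrane, the exponent is small, and it is set by the disappearance of a round patch of receptors.

Three questions are not settled here. The first is whether $\theta=1/2$ is admissible at $\delta=\delta_\pm$. The second is the regularity of the free boundary for $\delta\notin(\delta_-,\delta_+)$, where Theorem 5.2 shows that the time derivatives can no longer be treated as terms of lower order. The third is the size of the set of degenerate points in Theorem 8.3.
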